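# Embedding problems with profinite kernel over complete local domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbater and Stevenson proved that the absolute Galois group of $K=k((x,t))$ is semi-free: every finite split embedding problem has $|K|$ independent proper solutions. Pop and Paran extended this to all complete local domains of dimension at least two. For all these rings we prove the same conclusion for a large class of infinite kernels. In equal characteristic with separably closed residue field, every kernel of rank at most $|K|$ is allowed, and in dimension two "split" can be weakened to "weakly solvable". We also show that the analogous statement for $\mathbb C(x,y)$ is false.

## 1. Introduction

Throughout, $R$ is a complete Noetherian local domain of dimension at least $2$, with maximal ideal $\mathfrak m$, residue field $k$ and fraction field $K$. Put
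$$\kappa=|k|+\aleph_0,\qquad m=|K|=|k|^{\aleph_0}.$$
We write $G_F$ for the absolute Galois group of a field $F$. Subgroups are closed, homomorphisms are continuous, and generation is topological. For an infinite cardinal $\lambda$, a profinite group has *rank at most $\lambda$* if it has at most $\lambda$ open subgroups. Equivalently, it has a generating set of size at most $\lambda$ that converges to $1$ [RZ].

An *embedding problem* over $K$ is a pair of epimorphisms of profinite groups $(\alpha:G_K\to G,\ \pi:\Gamma\to G)$. Its *quotient* is $G$ and its *kernel* is $N=\ker\pi$. It is *split* if $\pi$ has a homomorphic section. A *weak solution* is a homomorphism $\phi:G_K\to\Gamma$ with $\pi\phi=\alpha$, and it is *proper* if it is onto. A family $(\phi_j)_{j\in J}$ of proper solutions is *independent* if it maps $G_K$ onto the fibre power $\Gamma^J_G$.

### Previous results

Harbater and Stevenson [HS] proved that $G_K$ is *semi-free* for $R=k[[x,t]]$: every split embedding problem with $\Gamma$ finite has $m$ independent proper solutions (see also [BHH]). Paran [Pa1] proved solvability of these problems in any number of variables. Pop [Po] and Paran [Pa2] proved semi-freeness for every $R$ as above, and [BP] gives another proof. Pop's theorem also covers certain non-complete rings, and [JP] covers Tate algebras. We do not treat those rings here.

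All these results concern finite kernels. For infinite groups, Dèbes and Deschamps [DD2] realized the free profinite group of countable rank regularly over henselian fields of residue characteristic $0$ containing all roots of unity. Also, for algebraically closed $k$, the freeness of $G_{k(x/t)}$ (Douady, Harbater, Pop; see [Ha2]) realizes all groups of rank at most $|k|$ over $k((x,t))$. In both cases the quotient $G$ is trivial, and the rank can be smaller than $m$.

### New results

**Definition.** A *block* is a profinite group of rank at most $m$ of one of the following types:

- **(B1)** abelian of finite exponent;
- **(B2)** abelian pro-$\ell$, where $\ell\ne\operatorname{char}k$ and $[k(\mu_{\ell^\infty}):k]<\infty$;
- **(B3)** pro-$p$, where $p=\operatorname{char}K>0$;
- **(B4)** pro-$\ell$, where $\ell\neq\operatorname{char}k$, the ring $R$ contains a field, and $[k^{\rm sep}:k]<\infty$.

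A profinite group is *admissible* if it is generated by a family of at most $\kappa$ blocks that converges to $1$. Convergence means that each open normal subgroup contains all but finitely many members of the family.

**Theorem A.** *Every split embedding problem over $K$ with finite quotient and admissible kernel has $m$ independent proper solutions.*

Finite groups are admissible, so Theorem A contains the main theorem of [HS] and its extension to complete local domains. Our proof does not use those results. For every $R$, groups generated by finitely many torsion elements, such as $\mathrm{SL}_n(\hat{\mathbb Z})$, are also admissible.

**Theorem B.** *Suppose that $R$ contains a field.*

1. *If $k$ is separably closed or real closed, then every split embedding problem with finite quotient and kernel of rank at most $m$ has $m$ independent proper solutions. In particular, a profinite group is a Galois group over $K$ if and only if its rank is at most $|K|$.*
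2. *If $[k(\mu_{\ell^\infty}):k]<\infty$ for all primes $\ell\ne\operatorname{char}k$, then every split embedding problem with finite quotient and kernel of rank at most $\kappa$ has $m$ independent proper solutions.*
3. *For $K=k((x_1,\dots,x_n))$ the hypothesis of (2) is necessary. If it fails at $\ell$, some split problem with kernel $\mathbb Z_\ell$ and quotient $\mathbb Z/2$ has no proper solution.*

By (3), statements (1) and (2) are not formal consequences of semi-freeness.

A *model* of $R$ is a normal integral scheme, proper and birational over $R$, with one-dimensional closed fibre.

**Theorem C.** *Suppose that $\dim R=2$, that $R$ contains a field, and that $k$ is separably closed. Consider an embedding problem with kernel of rank at most $m$, and let $L$ be the fixed field of $\ker\alpha$. Assume that $L/K$ is finite or, more generally, that $L$ embeds over $K$ in $\operatorname{Frac}\hat{\mathcal O}_{X,P}$ for a regular closed point $P$ of some model $X$. If the problem has a weak solution, then it has $m$ independent proper solutions.*

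The usual reduction from weakly solvable to split problems replaces $G$ by the image of a weak solution. That image may be infinite, and Proposition D(1) shows that the reduction then breaks down.

**Proposition D.**

1. *Let $k$ be separably closed and $\ell\ne\operatorname{char}k$. Over $k((x,t))$ there is a split problem with quotient $\mathbb Z_\ell$ and kernel $(\mathbb Z/\ell)^{\aleph_0}$ that has no proper solution.*
2. *The bound $\kappa$ in the definition of admissibility is sharp. If $\operatorname{char}k\ne2$ and $[k(\mu_{2^\infty}):k]=\infty$, then the free profinite product of more than $\kappa$ copies of $\mathbb Z/2$ is not a Galois group over $k((x,t))$.*
3. *Over $\mathbb C(x,y)$ there is a split problem with quotient $(\mathbb Z/3)^2$ and pro-$2$ kernel of rank $\aleph_1$ that has no proper solution.*

Part (3) shows that Theorem B(1) has no global analogue. It does not decide the conjecture of [DD1] on finite split problems.

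### Method

We split $L$ along a curve in the closed fibre of a model and insert one block at each of up to $\kappa$ points. The gluing is formal patching in the sense of Harbater [Ha2]. Lemma 3.1 is in the spirit of Pop's construction of split primes [Po]. The treatment of $p$-groups follows ideas of [Ha1], and the Katz–Gabber theorem is also used in [HS].

The main new construction is in Section 4. A model has only $\kappa$ closed points, so a free group of rank $m>\kappa$ cannot be obtained by inserting its generators at distinct points. We use a tree of nested discs instead. The monodromy along each annulus is cancelled by auxiliary branch points whose inertia groups converge to $1$.

We may replace $R$ by its normalization, since this changes $k$ by a finite extension. **From now on $R$ is normal.** We write $\phi|F'$ for the restriction of $\phi$ to $G_{F'}$, and $\sim$ for conjugacy of homomorphisms.

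## 2. Patching

Let $(A,\mathfrak n)$ be a complete Noetherian local ring. Let $X$ be a normal integral proper $A$-scheme with function field $F$ and one-dimensional closed fibre $X_0$. For $Q\in X_0$ put $C_Q=\hat{\mathcal O}_{X,Q}$ and $F_Q=\operatorname{Frac}C_Q$. By excellence, the completions in this section are normal domains.

Fix a one-dimensional irreducible component $E$ of $X_0$, with generic point $\eta$. Call a closed point $P\in E$ *good* if $(X_0)_{\rm red}$ is regular at $P$. All but finitely many closed points of $E$ are good.

For good $P$, the ideal $\mathfrak q_P=\sqrt{\mathfrak nC_P}$ is prime and $C_P/\mathfrak q_P$ is a discrete valuation ring. Let $C'_P$ be the completion of $(C_P)_{\mathfrak q_P}$, and put $F'_P=\operatorname{Frac}C'_P$. This field contains both $F_P$ and $F_\eta$. For example, if $C_P=k[[x,t]]$ and $\mathfrak q_P=(t)$, then $F'_P=k((x))((t))$. Choose separable closures so that
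$$F^{\rm sep}\subset F_\eta^{\rm sep}\subset (F'_P)^{\rm sep}\supset F_P^{\rm sep}.$$

**Lemma 2.1.** *Let $\phi:G_F\to\Gamma$ be a homomorphism to a profinite group, and let $\mathcal P$ be a set of good points of $E$. For $P\in\mathcal P$ let $\psi_P:G_{F_P}\to\Gamma$ satisfy $\psi_P|F'_P=\phi|F'_P$. Assume that, in each finite quotient of $\Gamma$, we have $\psi_P=\phi|F_P$ for all but finitely many $P$. Then there is $\phi':G_F\to\Gamma$ such that:*

- *(a) $\phi'|F_P=\psi_P$ for all $P\in\mathcal P$;*
- *(b) $\phi'|F_Q\sim\phi|F_Q$ for all closed points $Q\notin\mathcal P$ of $X$;*
- *(c) if $N\trianglelefteq\Gamma$ and $\psi_P\equiv\phi|F_P \pmod N$ for all $P\in\mathcal P$, then $\phi'\equiv\phi\pmod N$.*

*Proof.* First suppose that $\Gamma$ and $\mathcal P$ are finite. Homomorphisms $G_F\to\Gamma$ correspond to $\Gamma$-Galois $F$-algebras $B$ with a base point $B\to F^{\rm sep}$. Let $B$ and $B_P$ correspond to $\phi$ and $\psi_P$. There is a unique pointed equivariant isomorphism
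$$\theta_P:B\otimes F'_P\to B_P\otimes F'_P.$$

Let $\mathcal B$ be the integral closure of $\mathcal O_X$ in $B$, and $\mathcal B_P$ that of $C_P$ in $B_P$. The maps $\mathcal O_{X,P}\to C_P\to C'_P$ are regular, so base change along them preserves normality. Hence $\theta_P$ identifies $\mathcal B\otimes C'_P$ with $\mathcal B_P\otimes C'_P$, both being integral closures of $C'_P$.

Put $X_n=X\otimes A/\mathfrak n^{n+1}$. Its complete local ring at $P$ is $C_P/\mathfrak n^{n+1}C_P$, with punctured spectrum $\operatorname{Spec}(C'_P/\mathfrak n^{n+1}C'_P)$. By formal gluing [FR, Prop. 4.2], a coherent sheaf on $X_n$ is equivalent to a coherent sheaf on $X_n\setminus\mathcal P$, together with finite modules over these complete local rings and identifications over their punctured spectra. This equivalence respects tensor products.

Our data therefore define a compatible system of coherent $\mathcal O_{X_n}$-algebras with $\Gamma$-action. By Grothendieck's existence theorem [EGA, 5.1.4], the system comes from a coherent $\mathcal O_X$-algebra $\mathcal B'$. Passing to the limit gives equivariant isomorphisms
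$$\mathcal B'\otimes C_P\cong\mathcal B_P\quad(P\in\mathcal P),\qquad \mathcal B'\otimes C_Q\cong\mathcal B\otimes C_Q\quad(Q\in X_0\setminus\mathcal P).$$
Over $C'_P$, the isomorphisms at $P$ and at $\eta$ differ by $\theta_P$.

The generic fibre $B'$ of $\mathcal B'$ is $\Gamma$-Galois, because it becomes so over $F_\eta$. Give it the base point coming from $B'\otimes F_\eta\cong B\otimes F_\eta$. The resulting $\phi'$ satisfies (b). It satisfies (a) because $\theta_P$ preserves base points.

The construction is functorial in the pointed algebras, so it commutes with passage to quotients of $\Gamma$. Adding to $\mathcal P$ a point with $\psi_P=\phi|F_P$ does not change $\phi'$. We may therefore treat the general case by taking the inverse limit over the finite quotients of $\Gamma$. Then (a) and (c) are immediate, and (b) follows by compactness. ∎

## 3. Three elementary lemmas

**Lemma 3.1.** *Let $(C,\mathfrak m_C)$ be a normal complete Noetherian local domain of dimension at least $2$, with residue field finite over $k$. Let $\mathfrak q$ be a non-maximal prime, and let $h\in C[T]$ be monic with $0\ne h(0)\in\mathfrak m_C$. There is a set $S\subset\mathfrak m_C$ of cardinality $m$ such that $h(a)\in\mathfrak m_C\setminus\mathfrak q$ for all $a\in S$, and each height-one prime contains $h(a)$ for only finitely many $a\in S$.*

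*Proof.* Choose $r\in\mathfrak m_C$ outside $\mathfrak q$ and outside the height-one primes containing $h(0)$. Consider the $m$ series $a=\sum_{j\ge1}c_jr^j$, with the $c_j$ in a set of representatives of the residue field.

The difference of two distinct series is a power of $r$ times a unit. So a prime not containing $r$ contains $h(a)$ for at most $\deg h$ values of $a$. A height-one prime containing $r$ contains no $h(a)$, since $h(a)\equiv h(0)\pmod r$. Discard the finitely many $a$ with $h(a)\in\mathfrak q$. ∎

Every finite separable extension of $\operatorname{Frac}C$ has a primitive element whose minimal polynomial $h$ is as in the lemma. Indeed, multiply a nonzero integral primitive element by a nonzero element of $\mathfrak m_C$.

We use Newton's lemma in the following form. If a ring is $I$-adically complete and $h(a)\in h'(a)^2I$, then $h$ has a root in that ring.

**Lemma 3.2.** *For every finite Galois extension $L/K$ there is a model $X$ of $R$ such that $L$ embeds in $F_P$ for all but finitely many closed points $P$ of $X$.*

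*Proof.* Let $h\in R[T]$ define $L$ as above, with discriminant $\delta$. Lemma 3.1, with $\mathfrak q=0$, gives $a$ such that $b=h(a)$ is a nonzero non-unit lying in no height-one prime containing $\delta$. Then no height-one prime contains both $b$ and $h'(a)$.

Choose $r\in\mathfrak m$ outside the height-one primes containing $b$, and put $c=h'(a)^2r$. Since $R$ is normal, $b,c$ is a regular sequence. Thus the blow-up of $(b,c)$ has closed fibre $\mathbb P^1_k$, with coordinate $b/c$. Let $X$ be the normalization of this blow-up.

At all but finitely many closed points $P$, we have $b/c\in C_P$, and so $h(a)\in h'(a)^2\mathfrak mC_P$. Hence $h$ has a root in $C_P$. ∎

**Lemma 3.3.** *Let $\mathcal O$ be a local domain with fraction field $F$. Let $v$ be a discrete valuation of $F$ with $v(w)<0$ for some non-unit $w\in\mathcal O$. Then $\mathcal O$ is $v$-adically dense in $F$.*

*Proof.* For $a,b\in\mathcal O$ with $b\ne0$, the elements $aw^n/(1+bw^n)$ lie in $\mathcal O$ and tend to $a/b$. ∎

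## 4. Free pro-$\ell$ groups of rank $|K|$

**Proposition 4.1.** *Let $\ell$ be a prime. Suppose that $\ell=\operatorname{char}k$, or that $k$ is separably closed. Let $\Phi$ be the free pro-$\ell$ group of rank $m=|k|^{\aleph_0}$. There is an epimorphism $G_{k((x,t))}\to\Phi$ whose restriction to $k((x))((t))$ is trivial.*

Put $F=k((x,t))$ and $F'=k((x))((t))$.

*Proof when $\ell=p=\operatorname{char}k$.* Let $\Pi$ be the Galois group of the maximal pro-$p$ extension of $F$ in which $(t)$ splits completely.

Consider a finite quotient of $\Pi$ and a central extension of it by $\mathbb Z/p$. Since $\operatorname{cd}_pG_F\le1$, the quotient map lifts to $G_F$. On $G_{F'}$ the lift is a character with values in $\mathbb Z/p$. This character extends to $G_F$ by Artin–Schreier theory, because $F$ is dense in $F'$ and $\wp(F')$ is open, where $\wp(z)=z^p-z$. After twisting by the extended character, the lift factors through $\Pi$. Thus $H^2(\Pi,\mathbb Z/p)=0$, and $\Pi$ is free pro-$p$.

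For $b\in tk[[t]]$, the extension $z^p-z=t/(x-b)$ splits at $(t)$ and is ramified exactly at the height-one prime $(x-b)$. These extensions give $m$ independent characters. Since $|F|=m$, the rank of $\Pi$ is $m$. ∎

*Proof when $k$ is separably closed and $\ell\ne\operatorname{char}k$.*

**Step 1: a tree of discs.** Put $u=t/x$ and $M=k((t))(u)\subset F$. A *place* will mean a place of $M$ over $k((t))$, and $|\cdot|$ is the $t$-adic absolute value. If a place specializes to a closed point $Q$ of a projective line over $k[[t]]$ with function field $M$, then the completion of $M$ at the place contains the field $F_Q$ of Section 2. Ramification at the place is therefore determined by restriction to $F_Q$.

Fix a compatible system of primitive $\ell$-power roots of unity. Each $f\in M^\times$ then has a Kummer character $\chi_f:G_M\to\mathbb Z_\ell$. For an element $\gamma$ of an $\ell$-group, let $\langle f,\gamma\rangle$ be the homomorphism $\sigma\mapsto\gamma^{\chi_f(\sigma)}$.

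Put $e_n=\ell^{n+1}$ for $n\ge1$. For finite words $s$ in the alphabet $k^\times$, of length $|s|$, define
$$u_\emptyset=u,\qquad u_{sa}=(u_s-a)/t^{e_{|s|+1}}.$$
Let $X_s$ be $\mathbb P^1_{k[[t]]}$ with coordinate $u_s$, and let $D_s$ be the disc of places with $|u_s|\le1$.

There are $m$ infinite words $\xi=a_1a_2\cdots$. Each defines a place $b_\xi$, given by
$$u=a_1+t^{e_1}\bigl(a_2+t^{e_2}(a_3+\cdots)\bigr)\in k[[t]]^\times .$$
This place lies in $D_s$ exactly when $\xi$ extends $s$.

Let $c_{sa}$ and $d_{sa}$ be the places $u_s-a=t$ and $u_s-a=t^2$. They lie in the annulus $|t|^{e_{|s|+1}}<|u_s-a|<1$. These annuli are pairwise disjoint and contain no $b_\xi$.

**Step 2: prescribed ramification.** Take a basis $(g_\xi)$ of $\Phi$ converging to $1$, indexed by the infinite words. Let $\Phi_s$ be generated by the $g_\xi$ with $\xi$ extending $s$. For $s\ne\emptyset$, let $\Delta_s$ be the normal subgroup of $\Phi$ generated by the $e_{|s|}$-th powers of elements of $\Phi_s$.

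For each place $z$ other than $u=\infty$, put
$$J_z=\begin{cases}\langle g_\xi\rangle& z=b_\xi,\\ \Delta_s& z=c_s\text{ or }d_s,\\ 1&\text{otherwise.}\end{cases}$$

Let $\bar\Phi$ be a finite quotient of $\Phi$, with bars denoting images. Consider the following condition on a homomorphism $G_M\to\bar\Phi$.

> $(*_z)$ The inertia group at $z$ maps into a conjugate of $\bar J_z$, and onto such a conjugate if $z=b_\xi$.

Let $\mathcal S(\bar\Phi)$ be the set of homomorphisms that satisfy all the conditions $(*_z)$ and are trivial on $k((u,t))$. These sets form an inverse system.

Each $\mathcal S(\bar\Phi)$ is finite. Indeed, only finitely many $\bar g_\xi$ are nontrivial. So $\bar\Phi_s\ne1$ for only finitely many $s$ of each length. Also $\bar\Delta_s=1$ as soon as $e_{|s|}$ kills $\bar\Phi$. Hence all members of $\mathcal S(\bar\Phi)$ are unramified on one nonempty open set $U\subset\mathbb A^1_{k((t))}$. The pro-$\ell$ fundamental group of $U$ is finitely generated, because $H^1(U,\mu_\ell)=\mathcal O(U)^\times/\ell$ is finite.

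**Step 3: $\mathcal S(\bar\Phi)$ is nonempty.** Choose $n_0\ge1$ so that each word of length $n_0$ has at most one infinite extension $\xi$ with $\bar g_\xi\neq1$. By descending induction on $|s|\le n_0$, we construct $\lambda_s:G_M\to\bar\Phi$ and $\gamma_s\in\bar\Phi_s$ such that
$$\lambda_s\text{ satisfies }(*_z)\text{ for all }z\in D_s,\qquad \lambda_s|k((1/u_s,t))\sim\langle u_s,\gamma_s\rangle. \tag{1}$$

Suppose $|s|=n_0$. Let $\xi$ be the extension of $s$ with $\bar g_\xi\ne1$, or any extension if there is none. Take $\gamma_s=\bar g_\xi$ and $\lambda_s=\langle u_s-u_s(b_\xi),\gamma_s\rangle$. Then (1) holds, since $1-u_s(b_\xi)/u_s$ is a principal unit of $k[[1/u_s,t]]$.

Now suppose $|s|<n_0$. Let $T$ be the finite set of letters $a$ with $\bar\Phi_{sa}\ne1$. Fix $a\in T$, write $y=u_s-a$, $e=e_{|s|+1}$ and $w=u_{sa}=y/t^e$, and put
$$f=y\left(\frac{y-t}{y-t^2}\right)^{e}=w\left(\frac{1-t^{e-1}w}{1-t^{e-2}w}\right)^{e}.$$
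Since $e\ge3$,
$$f/y\in1+t\,k((y))[[t]],\qquad f/w\in1+t\,k((1/w))[[t]]. \tag{2}$$

By (1) and (2), a conjugate of $\lambda_{sa}$ agrees with $\langle f,\gamma_{sa}\rangle$ on $k((1/w))((t))$. Apply Lemma 2.1 on $X_{sa}$ at the point $w=\infty$. We obtain $\lambda'_a:G_M\to\bar\Phi$ that satisfies $(*_z)$ on $D_{sa}$ and equals $\langle f,\gamma_{sa}\rangle$ on $k((1/w,t))$.

In the annulus $|t|^e<|y|<1$, the only zero and pole of $f$ are $c_{sa}$ and $d_{sa}$. Both have order $e$, and $\gamma_{sa}^e\in\bar\Delta_{sa}$. So $\lambda'_a$ satisfies $(*_z)$ throughout the open disc $|y|<1$. Moreover, $k((1/w,t))$ embeds over $M$ in $k((y))((t))$ by $1/w=t^e/y$. Thus (2) gives
$$\lambda'_a|k((y))((t))\sim\langle y,\gamma_{sa}\rangle. \tag{3}$$

The pro-$\ell$ fundamental group of $\mathbb A^1_k\setminus T$ is free on inertia generators $\tau_a$, for $a\in T$ [SGA1, XIII 2.12]. Normalize them by $\chi_{u_s-a}(\tau_a)=1$. Sending $\tau_a$ to $\gamma_{sa}$ and pulling back from $k(u_s)$ to $M$ gives a homomorphism $\nu:G_M\to\bar\Phi_s$. On $X_s$ it has the following properties.

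- At $u_s=a\in T$, it is conjugate to $\langle u_s-a,\gamma_{sa}\rangle$.
- At $u_s=\infty$, it is $\langle u_s,\gamma_s\rangle$ for some $\gamma_s\in\bar\Phi_s$.
- At every other closed point $Q$, it is trivial on $F_Q$.

By (3), we can apply Lemma 2.1 to $\nu$, inserting a conjugate of $\lambda'_a|k((u_s-a,t))$ at each $a\in T$. The result $\lambda_s$ satisfies (1). Indeed, on the remaining residue discs of $D_s$ it is unramified, and each $b_\xi$ in those discs has $\bar g_\xi=1$. This completes the induction.

By (1), $\lambda_\emptyset$ satisfies all the $(*_z)$. It is trivial on $k((u,t))$ because $0$ is not a letter. Hence $\lambda_\emptyset\in\mathcal S(\bar\Phi)$.

**Step 4: conclusion.** An inverse limit of nonempty finite sets is nonempty, so we obtain $\lambda:G_M\to\Phi$. On the line with coordinate $x=t/u$, every $b_\xi$ specializes to $x=t=0$. In each finite quotient $\bar\Phi$, the image of $\lambda|F$ therefore contains a conjugate of every $\bar g_\xi$. Such conjugates generate the $\ell$-group $\bar\Phi$, so $\lambda|F$ is onto.

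Finally, $u=t/x$ embeds $k((u,t))$ in $F'$. Hence $\lambda|F'$ is trivial. ∎

## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Let $P$ be a good point of a model of $R$, with residue field $k_P$, and let $H$ be a block. In case (B2) assume $\mu_{\ell^\infty}\subset k_P$. In case (B4) assume that $k_P$ is separably closed. Then there is an epimorphism $G_{F_P}\to H$ that is trivial on $F'_P$.*

*Proof.* Write $C,\mathfrak q,C',F,F'$ for the objects attached to $P$ in Section 2. The dimension formula gives $\dim C=\dim R=:n$, and $\mathfrak q$ has height $n-1$.

*Types (B3) and (B4).* It suffices to treat a free pro-$\ell$ group of rank $m$, allowing $\ell=\operatorname{char}K$. Choose a coefficient field $k_P\subset C$ and a system of parameters $x,t,t_3,\dots,t_n$ with $t,t_3,\dots,t_n\in\mathfrak q$. Then $\mathfrak q\cap k_P[[x,t]]=(t)$, so $k_P((x))((t))\subset F'$.

The field $F$ is finite over $k_P((x,t,t_3,\dots,t_n))$, in which $k_P((x,t))$ is algebraically closed. Thus $G_F\to G_{k_P((x,t))}$ has open image. Compose this map with the epimorphism of Proposition 4.1. The image is open in a free pro-$\ell$ group of rank $m$, so it is itself free pro-$\ell$ of rank $m$.

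*Types (B1) and (B2).* We may treat the primary components of $H$ separately, and the component at $\operatorname{char}K$ has type (B3). So it suffices to treat $H=\Lambda^m$, where $\ell\ne\operatorname{char}K$ and $\Lambda=\mathbb Z/\ell^e$ or $\mathbb Z_\ell$.

First let $\Lambda=\mathbb Z/\ell^e$. Write $M=F(\mu_{\ell^e})=F(\theta)$, with minimal polynomial $h$ as in Lemma 3.1. That lemma gives $m$ height-one primes $\mathfrak p\not\subset\mathfrak q$ modulo which $h$ has a root. After we discard those containing the discriminant, all of them split completely in $M$.

Fix such a $\mathfrak p$, with completion $F_{\mathfrak p}$, and fix $0\ne r\in\mathfrak q$. Apply Lemma 3.3 with $w=r/y^j$, where $y\in\mathfrak p\setminus\mathfrak q$ and $j$ is large. It shows that $C_{\mathfrak q}$ is dense in $F_{\mathfrak p}$. Hence $1+\ell^{2e}rC_{\mathfrak q}[\theta]$ is dense in $M\otimes F_{\mathfrak p}=F_{\mathfrak p}^{[M:F]}$.

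Choose $a$ in this set that is a uniformizer in one factor and a nonzero $\ell^e$-th power in the others. By Newton's lemma, $a$ is an $\ell^e$-th power in $M\otimes F'$. Let $\chi_{\mathfrak p}:G_F\to\Lambda$ be the corestriction from $M$ of the Kummer character of $a$. By the double coset formula, $\chi_{\mathfrak p}|F'$ is trivial and $\chi_{\mathfrak p}|F_{\mathfrak p}$ is a Kummer character of a uniformizer. So $\chi_{\mathfrak p}\bmod\ell$ is ramified at $\mathfrak p$.

If $\Lambda=\mathbb Z_\ell$, then $\mu_{\ell^\infty}\subset C$ by Hensel's lemma. Take $M=F$, and let $\chi_{\mathfrak p}$ be the $\mathbb Z_\ell$-valued Kummer character of an element of $1+rC_{\mathfrak q}$ that is a uniformizer at $\mathfrak p$. It has the same two properties.

Each character $\chi_{\mathfrak p}\bmod\ell$ is ramified at only finitely many height-one primes. So these characters span a space of dimension $m$. Choose $m$ of the $\chi_{\mathfrak p}$ with linearly independent reductions. Their product $G_F\to\Lambda^m$ is onto modulo the Frattini subgroup, and hence onto. ∎

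**Proposition 5.2.** *Let $E$ be a one-dimensional component of the closed fibre of a model of $R$. Let $\phi:G_K\to\Gamma$ be trivial on $F_P$ for all but finitely many closed points $P\in E$. Let $N\trianglelefteq\Gamma$ be admissible. Then there is $\phi':G_K\to\Gamma$ such that $\phi'\equiv\phi\pmod N$, the image of $\phi'$ contains $N$, and $\phi'|F_Q\sim\phi|F_Q$ for all closed points $Q\notin E$.*

*Proof.* Let $(H_i)_{i\in I}$ be blocks that generate $N$ and converge to $1$, with $|I|\le\kappa$. For each $i$, the condition in Proposition 5.1 requires only that $k_P$ contain a certain finite separable extension $k_i$ of $k$.

There are $\kappa$ closed points of $\mathbb P^1_k$ whose residue field contains $k_i$. The same holds for $E$, which has a finite surjection to $\mathbb P^1_k$. By transfinite induction, we can choose distinct good points $P_i\in E$ with $k_i\subset k_{P_i}$ and $\phi|F_{P_i}$ trivial.

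Proposition 5.1 gives epimorphisms $\psi_{P_i}:G_{F_{P_i}}\to H_i\subset\Gamma$ that are trivial on $F'_{P_i}$. Since the $H_i$ converge to $1$, Lemma 2.1 applies. The image of the resulting $\phi'$ contains every $H_i$. ∎

*Proof of Theorem A.* Let $\sigma$ be a section of $\pi$. Apply Lemma 3.2 to the fixed field of $\ker\alpha$, and then apply Proposition 5.2 to $\phi=\sigma\alpha$. We get a weak solution whose image contains $N$, hence a proper solution.

The problem $(\alpha,\Gamma^m_G\to G)$ is again split. Its kernel $N^m$ is admissible, being generated by the blocks $H_i^m$, which converge to $1$. A proper solution of this problem is a family of $m$ independent proper solutions of the original one. ∎

*Proof of Theorem B.* (1) Choose one Sylow subgroup of $N$ for each prime. These subgroups generate $N$ and converge to $1$, as one checks in finite quotients. They have type (B3) or (B4), so $N$ is admissible. Conversely, $G_K$ has at most $|K|$ open subgroups, which gives the last assertion.

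(2) Choose a generating set of $N$ of size at most $\kappa$ that converges to $1$. The Sylow subgroups of the procyclic groups generated by its elements have type (B2) or (B3), and they converge to $1$. So $N$ is admissible.

(3) Let $y^2+x_1y+x_1=0$ and $B=k[[y,x_2,\dots,x_n]]$. Then $L=\operatorname{Frac}B$ is a separable quadratic extension of $K$. Take $\Gamma=\mathbb Z_\ell\rtimes\{\pm1\}$, and suppose that a proper solution exists, with solution field $M$.

Suppose $M/L$ is ramified at a height-one prime $\mathfrak p$ of $B$. The inertia group in $\mathbb Z_\ell$ is then infinite, and the decomposition group acts trivially on it. This action is the cyclotomic character, so $\mu_{\ell^\infty}\subset\operatorname{Frac}(B/\mathfrak p)$. These roots of unity lie in the normalization of $B/\mathfrak p$, whose residue field is finite over $k$. That contradicts $[k(\mu_{\ell^\infty}):k]=\infty$.

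By purity of the branch locus, $M=Lk'$ for a $\mathbb Z_\ell$-extension $k'/k$. Then $M/K$ is abelian, whereas $\Gamma$ is not. ∎

## 6. Non-split problems in dimension two

**Proposition 6.1.** *Let $k$ be separably closed, $F=k((x,t))$ and $F'=k((x))((t))$. Let $N$ be a profinite group of rank at most $|F|$. Every homomorphism $\psi:G_{F'}\to N$ is the restriction of an epimorphism $G_F\to N$.*

*Proof.* Let $X_1$ be the blow-up of the closed point of $\operatorname{Spec}k[[x,t]]$. Let $\mathcal O$ be its local ring at the point $Q_0$ given by $t=x/t=0$. By Lemma 3.3, $\mathcal O$ is dense in $F'$. So is $\mathcal O^\times$, since it contains $1+t\mathcal O$.

Put $D=G_{F'}$ and $\Pi=\pi_1(\operatorname{Spec}\mathcal O)$, which is a quotient of $G_F$. We first show that the natural map $\iota:D\to\Pi$ has a left inverse.

*The tame part.* Let $p=\operatorname{char}k$, and let $W\subset D$ be the wild inertia group for the $t$-adic valuation. Then
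$$D/W=G_{k((x))}\times\prod_{\ell\ne p}\mathbb Z_\ell,$$
where the second projection is the Kummer character of $t$.

Choose $x',t'\in\mathcal O^\times$ with $x'\equiv x\pmod t$ and $t'\equiv t\pmod{t^2}$ in $k((x))[[t]]$. The Kummer character of $t'$ is defined on $\Pi$ and restricts to the second projection.

The unit $x'$ gives a map $\Pi\to\pi_1(\mathbb G_{m,k})$. By the Katz–Gabber theorem [Ka, §1.4], the natural map $G_{k((x))}\to\pi_1(\mathbb G_{m,k})$ has a left inverse. Composing, we get $\Pi\to G_{k((x))}$. The morphism $x':\operatorname{Spec}F'\to\mathbb G_{m,k}$ extends to $\operatorname{Spec}k((x))[[t]]$ and equals $x$ at the closed point. So, after conjugation, our map restricts on $D$ to the first projection. We have thus obtained a homomorphism $\Pi\to D/W$ whose composite with $\iota$ is the quotient map.

*The wild part.* Consider pairs $(V,\rho)$ where $V\subset W$ is normal in $D$, and $\rho:\Pi\to D/V$ is such that $\rho\iota$ is the quotient map. Order them by compatibility under projection. Chains have inverse limits, so Zorn's lemma gives a pair that lifts to no smaller $V$.

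Suppose $V\ne1$, so that $p>0$. Choose $V'\subset V$, normal in $D$, such that $B=V/V'$ is a nontrivial finite elementary abelian $p$-group. Regard $B$ as a $\Pi$-module through $\rho$. By Artin–Schreier theory, the fundamental group of a connected affine $\mathbb F_p$-scheme has $\operatorname{cd}_p\le1$. Thus $\rho$ lifts to $\rho':\Pi\to D/V'$. The composite $\rho'\iota$ differs from the quotient map by a cocycle in $Z^1(D,B)$.

We claim that $H^1(\Pi,B)\to H^1(D,B)$ is onto. The module $B$ is a quotient of a finite sum of modules $\mathbb F_p[\Pi/\Pi']$ with $\Pi'$ open. Since $\operatorname{cd}_pD\le1$, it suffices to treat these modules. For them the map is
$$\mathcal O'/\wp(\mathcal O')\longrightarrow(\mathcal O'\otimes F')/\wp(\mathcal O'\otimes F'),$$
with $\mathcal O'$ finite étale over $\mathcal O$. It is onto because $\mathcal O'$ is dense in $\mathcal O'\otimes F'$ and $\wp$ has open image there. This proves the claim.

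Coboundaries also extend, so our cocycle extends to $\Pi$. Twisting $\rho'$ by it gives a pair with $V'$ in place of $V$, a contradiction. Hence $V=1$, and $\rho:\Pi\to D$ is a left inverse of $\iota$.

*Surjectivity.* Let $\phi:G_F\to\Pi\to N$ be given by $\psi\rho$, so that $\phi|F'=\psi$. Blow up $X_1$ at $Q_0$, and let $E$ be the new exceptional curve. For each closed point $P\in E$, the ring $C_P$ is a strictly henselian $\mathcal O$-algebra. Hence $\phi|F_P$ is trivial.

The group $N$ is admissible, by the proof of Theorem B(1). Proposition 5.2 gives an epimorphism $\phi':G_F\to N$ that is conjugate to $\phi$ at the point $Q\notin E$ given by $x=t/x=0$. Since $F_Q=k((x,t/x))\subset F'$, a conjugate of $\phi'$ restricts to $\psi$. ∎

*Proof of Theorem C.* A two-dimensional model has only finitely many singular points. So, by Lemma 3.2, a finite extension $L/K$ satisfies the more general hypothesis.

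Blow up $P$ and pass to a general point of the exceptional curve. We may then assume that $P$ is regular and good, with $\alpha|F_P$ trivial. By Cohen's structure theorem, $C_P\cong k_P[[x,t]]$ with $\mathfrak q_P=(t)$. Here $k_P$ is separably closed and $|F_P|=m$.

Let $\phi$ be a weak solution. Then $\phi|F_P$ takes values in $N$. Proposition 6.1 gives an epimorphism $\psi_P:G_{F_P}\to N$ that agrees with $\phi$ on $F'_P$. Lemma 2.1 now gives a weak solution whose image contains $N$, hence a proper solution.

To obtain $m$ independent solutions, apply this to $\Gamma^m_G\to G$. Its kernel $N^m$ has rank at most $m$, and the diagonal map gives a weak solution. ∎

## 7. Proof of Proposition D

**(1)** Let $L=K(t^{1/\ell^\infty})$, so that $G=\mathbb Z_\ell$. Let $N=\mathbb F_\ell[[T]]$, with a generator of $G$ acting by multiplication by $1+T$. No open subgroup of $G$ fixes a nonzero element of $N$.

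Let $\phi:G_K\to N\rtimes G$ be a weak solution, and let $\mathfrak p\ne(t)$ be a height-one prime of $k[[x,t]]$. The image of inertia at $\mathfrak p$ lies in $N$. It is centralized by the image of the decomposition group, since $\mu_{\ell^\infty}\subset K$.

The residue field at $\mathfrak p$ has a discrete valuation that is positive on $t$. So the decomposition group has open image in $G$, and $\phi$ is unramified at $\mathfrak p$. By purity and Abhyankar's lemma, the pro-$\ell$ quotient of $G_K$ unramified outside $(t)$ is procyclic. Hence $\phi$ is not onto.

**(2)** Suppose the free product is a quotient of $G_K$. The characters dual to its generators correspond to squarefree elements $f_i\in k[[x,t]]$ that are independent modulo squares. Units give at most $\kappa$ square classes, so more than $\kappa$ of the $f_i$ are non-units.

An exceptional curve on an iterated point blow-up, together with a closed point on that curve, defines a valuation $v$ of $K$. Its value group is $\mathbb Z^2$ and its residue field is finite over $k$. There are $\kappa$ such valuations.

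By embedded resolution, each squarefree non-unit $f$ has $v(f)\notin2\mathbb Z^2$ for one of them: use a point where the strict transform of $f=0$ crosses the exceptional locus. Hence there are $i\ne j$ and $v$ with
$$v(f_i)\equiv v(f_j)\not\equiv0\pmod2.$$

Project the free product onto the pro-$2$ dihedral group $\mathbb Z_2\rtimes\{\pm1\}$ generated by the $i$-th and $j$-th involutions. Some inertia element at $v$ is nontrivial under both characters, so it maps to a generator $g$ of $\mathbb Z_2$. The only conjugates of $g$ are $g^{\pm1}$. The decomposition group acts on tame inertia by the cyclotomic character. Therefore the $2$-adic cyclotomic character of the residue field takes values in $\{\pm1\}$, a contradiction.

**(3)** Let $L=\mathbb C(X,Y)$, where $X^3=x$ and $Y^3=y$, so that $G=(\mathbb Z/3)^2$. Let $N$ be the free pro-$2$ group on $G\times I$, with $|I|=\aleph_1$ and with $G$ acting by translation. Suppose that $N\rtimes G\to G$ has a proper solution.

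Then $H^1(N,\mathbb F_2)$ embeds $G$-equivariantly in $L^\times/L^{\times2}$, and $H^2(N,\mathbb F_2)=0$. We obtain squarefree polynomials $f_i\in\mathbb C[X,Y]$ such that the $gf_i$, for $(g,i)\in G\times I$, are independent modulo squares, and all quaternion symbols $(gf_i,g'f_j)$ vanish.

Say that two polynomials *cross* if they have a common zero at which their differentials are independent. Crossing polynomials are local coordinates at that zero, so their symbol is nonzero. Crossing is a Zariski-open condition on pairs of polynomials of bounded degree.

Since $I$ is uncountable, infinitely many $f_i$ have degree at most some $d$. Take their Zariski closure in the projective space of polynomials of degree at most $d$, and let $Z$ be an irreducible component of positive dimension. The $f_i$ lying in $Z$ are dense in $Z$. Hence no two members of $Z'=\bigcup_g gZ$ cross. Let $\mathcal C$ be the set of irreducible components of the curves $gf_i=0$ with $f_i\in Z$. It is infinite and $G$-stable.

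Consider the pairs $(q,\ker df(q))$ with $f\in Z'$, $f(q)=0$ and $df(q)\ne0$. They form a constructible subset of $\mathbb A^2\times\mathbb P^1$. Its projection to $\mathbb A^2$ is dominant, since $\mathcal C$ is infinite. It is injective, since no two members of $Z'$ cross. So over a dense open set it is the graph of a rational line field. Thus some nonzero polynomial vector field $\partial$ is tangent to all but finitely many curves of $\mathcal C$.

By the Darboux–Jouanolou theorem [Jo], a plane polynomial vector field with infinitely many invariant irreducible algebraic curves has a nonconstant rational first integral. The kernel of $\partial$ on $L$ is therefore an algebraically closed subfield of $L$ (in the relative sense) of transcendence degree one. By Lüroth's theorem it equals $\mathbb C(w)$ for some $w$. By Bertini's theorem almost all fibres of $w$ are irreducible. So all but finitely many curves of $\mathcal C$ are entire fibres of $w$.

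For $g\in G$, the form $dw\wedge d(gw)$ vanishes along infinitely many curves, so it is zero. Hence $G$ preserves $\mathbb C(w)$. Since $(\mathbb Z/3)^2$ does not embed in $\mathrm{PGL}_2(\mathbb C)$, some $g\ne1$ fixes $w$. This $g$ preserves all but finitely many curves of $\mathcal C$. The products $f_i\cdot gf_i$ with $f_i\in Z$ therefore lie in finitely many square classes, contradicting independence. ∎
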